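\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bs}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Symplectic periods for unitary groups via Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dijols and Prasad that cuspidal
representations of the quasi-split group $\U_{2n}$ have no $\Sp_{2n}$-period,
over non-archimedean local fields and over global fields. Locally, one value
of a Fourier transform replaces Clifford theory. Globally, one Poisson
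summation replaces both the Fourier expansion of cusp forms and the use of
Eisenstein series. The local argument is explicit, and a change of variables
in it shows that no tempered representation is distinguished, as Dijols and
Prasad predicted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be a subgroup of a reductive group $G$ over a global field $k$ with
adele ring $\A$. For certain pairs $(G,H)$, the period
$$\int_{H(k)\bs H(\A)} f(h)\,dh$$
is zero for every cusp form $f$ on $G(\A)$. Jacquet and Rallis [JR] showed that
$(\GL_{2n},\Sp_{2n})$ is such a pair. Its local counterpart, that no cuspidal
representation is distinguished, follows from the work of Heumos and Rallis
[HR]. (We call a representation \emph{distinguished} by $H$ when it carries a
nonzero $H$-invariant linear form.)

The quasi-split unitary group $\U_{2n}$ also contains $\Sp_{2n}$. Dijols and
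Prasad [DP] proved the local and the global vanishing theorems for this pair,
extending a result of Lei Zhang on tame supercuspidal representations. The
local theorem over $p$-adic fields was found independently by Mitra and Offen
[MO1]. For later work on this pair, see [MO2], [WX] and [LL].

In this paper we reprove both statements, as Theorems \ref{local} and
\ref{global}. The fields may have any characteristic. As in [DP], we also
obtain the vanishing with $\Sp_{2n}$ replaced by its Klingen mirabolic
subgroup, the stabilizer of a nonzero vector.

Our point of comparison is [DP], the only proof of both statements that we
know. From it we keep the descent through Klingen mirabolic subgroups and the
characters used in the descent. We use none of its results, and the
simplification lies in the proof of the descent step.

Over a local field, [DP] turns a representation into an equivariant sheaf,
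filters it by compactly induced representations, and applies Frobenius
reciprocity. We write down the required linear form directly, as a value of a
Fourier transform (Lemma \ref{loclemma}).

Over a global field, [DP] uses two separate arguments. The first integrates a
Fourier series term by term, and needs bounds on derivatives. The second,
following [AGR], passes from the mirabolic subgroup to $\Sp_{2n}$, and needs the
continuation, growth and residue of an Eisenstein series. Both are replaced by
the single identity \eqref{key}, which holds for every bounded continuous
function.

The explicit local form gives more. It is predicted in [DP, \S10] that no
tempered representation of $\U_{2n}(F)$ is distinguished by $\Sp_{2n}(F)$.
Mitra and Offen [MO2] verified this for a large family, using the
M\oe glin--Tadi\'c classification. In the last section we prove it for all
tempered representations, $F$ being non-archimedean. We do not know of an
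earlier proof.

The devices we use have precedents. The integral in Lemma \ref{loclemma} is a
stable integral, as used for Whittaker coefficients by Lapid and Mao [LM]; see
also [SV, \S6.3] for the regularization of such integrals. Successive Fourier
transforms appear, for $L^2$-spaces, in the unfolding of Sakellaridis and
Venkatesh [SV, \S9.5], which Mukherjee [Mu] carries out for the Klingen
mirabolic inside $\GL_{2n}$. The way Poisson summation disposes of the zero
vector in Lemma \ref{globlemma} is adapted from the computation of the volume of
$\Sp_{2n}(k)\bs\Sp_{2n}(\A)$ by the method of Siegel and Weil, cf.\ [We].

\section{Notation}

Let $E/F$ be a separable quadratic extension of fields. Fix
$\omega\in E\setminus F$, and put $\im(a+\omega b)=b$ for scalars or vectors
$a,b$ defined over $F$. When $F$ is a non-archimedean local field, $\psi$ is a
nontrivial character of $F$, and we identify groups with their $F$-points. A
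global base field is written $k$. In that case $\psi$ is a nontrivial character
of $\A/k$, the characters below are defined on adelic points, and
$[L]=L(k)\bs L(\A)$. For unipotent $L$ we give $[L]$ volume $1$.

Let $W_1\subset\cdots\subset W_n$ be symplectic spaces over $F$, where $W_m$ has
the symplectic basis $e_1,\dots,e_m,f_1,\dots,f_m$ with
$\la e_i,f_j\ra=\delta_{ij}$. Put $W_0=0$. Extend the form to a skew-hermitian
form on $W_m\otimes E$, linear in the first variable, and put
$$H_m=\Sp(W_m)\subset G_m=\U(W_m\otimes E).$$
The stabilizers $Q_m\subset H_m$ and $P_m\subset G_m$ of the vector $e_m$ are
the \emph{Klingen mirabolic subgroups}. We have $P_m=N_m\rtimes G_{m-1}$, where
$N_m$ consists of the maps
$$u_m(x,z):\quad e_m\mapsto e_m,\quad f_m\mapsto f_m+x+ze_m,\quad
w\mapsto w-\la w,x\ra e_m,$$
with $x,w\in W_{m-1}\otimes E$, $z\in E$ and $\bar z-z=\la x,x\ra$. Likewise
$Q_m=N_m'\rtimes H_{m-1}$ with $N_m'=N_m\cap H_m$. In particular $Q_1=N_1$.

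The map $u_m(x,z)\mapsto\im x$ is an $H_{m-1}$-equivariant homomorphism from
$N_m$ to $W_{m-1}$. Its kernel is $N_m'$, and $u_m(\omega x,0)$ is a preimage of
$x\in W_{m-1}$. Thus
\begin{equation}\label{quot}
N_mH_{m-1}/N_m'\ \cong\ W_{m-1}\rtimes \Sp(W_{m-1}).
\end{equation}

Put $\chi_1=1$, and for $m\ge2$ define a character of $N_m$ by
$$\chi_m(u_m(x,z))=\psi(\la\im x,e_{m-1}\ra)=\psi(\im\la x,e_{m-1}\ra).$$
Since $g\,u_m(x,z)\,g^{-1}=u_m(gx,z)$ for $g\in G_{m-1}$, the second expression
shows that
\begin{equation}\label{fix}
\chi_m \text{ is fixed under conjugation by } P_{m-1},
\text{ hence by } N_1,\dots,N_{m-1}.
\end{equation}
So for $\epsilon_m\in\{0,1\}$, the formula
$\chi_\epsilon(u_n\cdots u_1)=\prod_m\chi_m(u_m)^{\epsilon_m}$, $u_m\in N_m$,
defines a character of the maximal unipotent subgroup $N=N_n\cdots N_1$ of $G_n$.

Let $R\subset G_n$ be the subgroup fixing each of $e_1,\dots,e_n$. It is the
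unipotent radical of the Siegel parabolic, it is normal in $N$, and it is the
product of the groups $R\cap N_m$. If $u_m(x,z)$ fixes $e_{m-1}$, then
$\la x,e_{m-1}\ra=0$. Hence
\begin{equation}\label{triv}
\text{every } \chi_\epsilon \text{ is trivial on } R.
\end{equation}

Our two lemmas concern the group on the right of \eqref{quot}. In both, $V$ is a
symplectic space, $e\in V$ is a nonzero vector, $S=\Sp(V)$, and $Q$ is the
stabilizer of $e$ in $S$. We write $\tau_x$ for $x\in V$ regarded as an element
of $V\rtimes S$, so that $h\tau_xh^{-1}=\tau_{hx}$. We put
$\psi_\xi(x)=\psi(\la x,\xi\ra)$ and
$\widehat\varphi(\xi)=\int\varphi(x)\overline{\psi_\xi(x)}\,dx$. This Fourier
transform commutes with the action of $S$.

\section{Linear forms on the affine symplectic group}

In this section and the next, $F$ is a non-archimedean local field.

\begin{lemma}\label{loclemma}
Let $\ell$ be an $S$-invariant linear form on a smooth representation $\pi$ of
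$V\rtimes S$. For each $v\in\pi$, the integral
$$\ell'(v)=\int_\Lambda \ell(\tau_xv)\,\overline{\psi_e(x)}\,dx$$
has the same value for all sufficiently large lattices $\Lambda\subset V$. The
linear form $\ell'$ is invariant under $Q$ and transforms by $\psi_e$ under $V$.
If $\ell'=0$, then $\ell$ is invariant under $V$.
\end{lemma}

\begin{proof}
Let $D_v$ be the Fourier transform, as a distribution, of the locally constant
function $x\mapsto\ell(\tau_xv)$. For $h\in S$ and $x\in V$ we have
\begin{equation}\label{equiv}
D_{hv}=D_v\circ h^{-1},\qquad D_{\tau_xv}(\xi)=\psi_\xi(x)D_v(\xi).
\end{equation}
In particular $D_v$ is invariant under a compact open subgroup of $S$. That
subgroup preserves the Haar measure of $V$, and its orbits in
$V\setminus\{0\}$ are open, since $S$ is transitive there. By uniqueness of the
invariant distribution on each orbit, $D_v$ is a locally constant function on
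$V\setminus\{0\}$.

The integral in the statement is the mean of $D_v$ over $e+\Lambda^\perp$, where
$\Lambda^\perp$ is the dual lattice. For large $\Lambda$ it therefore equals
$D_v(e)$, and \eqref{equiv} gives the transformation properties of $\ell'$. If
$\ell'=0$, then $D_v(h^{-1}e)=\ell'(hv)=0$ for all $h\in S$. So $D_v$ is
supported at $0$, hence is a multiple of the Dirac measure, and
$x\mapsto\ell(\tau_xv)$ is constant.
\end{proof}

\section{Non distinction over local fields}

\begin{proposition}\label{locprop}
Let $\pi$ be a smooth representation of $P_n$ distinguished by $Q_n$. Then some
nonzero linear form on $\pi$ transforms under $N$ by one of the characters
$\chi_\epsilon$.
\end{proposition}

\begin{proof}
We construct nonzero linear forms $\ell_n,\dots,\ell_1$ on $\pi$ such that
$\ell_m$ is invariant under $Q_m$ and transforms by $\chi_j^{\epsilon_j}$ under
$N_j$ for all $j>m$. The hypothesis provides $\ell_n$. As $Q_1=N_1$, the form
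$\ell_1$ is the one we want.

Suppose $\ell_m$ is given, with $m\geq2$. It factors through the coinvariants
$\pi_{N_m'}$, which form a smooth representation of the group \eqref{quot}.
Apply Lemma \ref{loclemma} with $V=W_{m-1}$ and $e=e_{m-1}$, so that
$Q=Q_{m-1}$ and
\begin{equation}\label{step}
\ell_m'(v)=\int_\Lambda \ell_m\bigl(u_m(\omega x,0)v\bigr)\,
\psi(-\la x,e_{m-1}\ra)\,dx\qquad(\Lambda\text{ large}).
\end{equation}
If $\ell_m'\ne0$, take $\ell_{m-1}=\ell_m'$ and $\epsilon_m=1$. Otherwise take
$\ell_{m-1}=\ell_m$ and $\epsilon_m=0$. In either case the lemma gives the
required behaviour under $Q_{m-1}$ and $N_m$. For $j>m$, each form
$v\mapsto\ell_m(uv)$ with $u\in N_m$ transforms by $\chi_j^{\epsilon_j}$ under
$N_j$, by \eqref{fix}. Hence so does $\ell_{m-1}$.
\end{proof}

\begin{theorem}\label{local}
A smooth representation $\pi$ of $\U_{2n}(F)$ distinguished by $\Sp_{2n}(F)$, or
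merely by $Q_n$, has a nonzero Jacquet module for the Siegel parabolic. In
particular it is not cuspidal.
\end{theorem}

\begin{proof}
By \eqref{triv}, the form given by Proposition \ref{locprop} factors through
$\pi_R$.
\end{proof}

\section{Non distinction over global fields}

Let $k$ be a number field or a function field. We use two standard facts of
reduction theory, cf.\ [MW, \S I.2]. First, $[\Sp_{2m}]$ has finite volume, and
therefore so has $[Q_m]$. Second, cusp forms on $[\U_{2n}]$ are bounded, the
center of $\U_{2n}$ being anisotropic.

We also note that for a Schwartz--Bruhat function $\varphi$ on $V(\A)$,
\begin{equation}\label{conv}
\int_{Q(\A)\bs S(\A)}|\varphi(h^{-1}e)|\,dh<\infty .
\end{equation}
Indeed, $h\mapsto h^{-1}e$ identifies $Q(\A)\bs S(\A)$ with the restricted
product of the sets $V(k_v)\setminus\{0\}$ with respect to the primitive integral
vectors. These have additive volume $1-q_v^{-\dim V}$ for almost all $v$, where
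$q_v$ is the size of the residue field. The product of these volumes is nonzero
because $\dim V\ge2$. So the invariant measure is the restriction of a Haar
measure on $V(\A)$, which gives \eqref{conv}.

Here is the global counterpart of Lemma \ref{loclemma}. For a continuous
function $\Phi$ on $[V\rtimes S]$ and $\xi\in V(k)$, put
$$\Phi_\xi(h)=\int_{[V]}\Phi(\tau_yh)\,\overline{\psi_\xi(y)}\,dy,
\qquad h\in S(\A).$$
A change of variables gives $\Phi_\xi(\gamma h)=\Phi_{\gamma^{-1}\xi}(h)$ for
$\gamma\in S(k)$.

\begin{lemma}\label{globlemma}
Let $\Phi$ be a bounded continuous function on $[V\rtimes S]$. If
$$\int_{[Q]}\Phi_0(qh)\,dq=\int_{[Q]}\Phi_e(qh)\,dq=0
\quad\text{for all } h\in S(\A),$$
then $\int_{[S]}\Phi(h)\,dh=0$.
\end{lemma}

\begin{proof}
Take a Schwartz--Bruhat function $\varphi$ on $V(\A)$ with $\varphi(0)=0$. For
$h\in S(\A)$, Poisson summation reads
\begin{equation}\label{poisson}
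\sum_{\xi\in V(k)}\varphi(h^{-1}(\xi-y))
=\sum_{\xi\in V(k)}\widehat\varphi(h^{-1}\xi)\,\overline{\psi_\xi(y)} .
\end{equation}
Multiplying by $\Phi(\tau_yh)$ and integrating over $y\in[V]$, we get
$$\int_{V(\A)}\Phi(h\tau_{-x})\varphi(x)\,dx
=\sum_{\xi\in V(k)}\widehat\varphi(h^{-1}\xi)\,\Phi_\xi(h).$$
Add to the right side the quantity
$\Phi_0(h)\sum_\xi(\varphi-\widehat\varphi)(h^{-1}\xi)$, which is zero by
\eqref{poisson} at $y=0$. The term $\xi=0$ becomes $\varphi(0)\Phi_0(h)=0$. The
other $\xi$ form a single orbit of $S(k)$. Therefore
\begin{equation}\label{key}
\int_{V(\A)}\Phi(h\tau_{-x})\varphi(x)\,dx
=\sum_{\gamma\in Q(k)\bs S(k)}T(\gamma h),
\end{equation}
where
$$T(h)=\widehat\varphi(h^{-1}e)\,\Phi_e(h)
+(\varphi-\widehat\varphi)(h^{-1}e)\,\Phi_0(h).$$

Since $\Phi_0,\Phi_e$ are bounded and $[Q]$ has finite volume, \eqref{conv}
shows that $T$ is integrable on $Q(k)\bs S(\A)$. Put
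$I(x)=\int_{[S]}\Phi(h\tau_{-x})\,dh$. Integrating \eqref{key} over $[S]$ gives
$$\int_{V(\A)}I(x)\varphi(x)\,dx
=\int_{Q(\A)\bs S(\A)}\int_{[Q]}T(qh)\,dq\,dh .$$
The inner integral on the right is zero by hypothesis, because
$(qh)^{-1}e=h^{-1}e$. The function $I$ is continuous by dominated convergence,
and $\varphi$ was subject only to $\varphi(0)=0$. So $I$ vanishes away from $0$,
and by continuity $I(0)=0$.
\end{proof}

\begin{proposition}\label{globprop}
Let $f$ be a bounded continuous function on $[G_n]$ whose integral over $[H_n]$
or over $[Q_n]$ is nonzero. Then for some $\epsilon$ and some $g\in H_n(\A)$,
$$\int_{[N]}f(ug)\,\overline{\chi_\epsilon(u)}\,du\neq0 .$$
\end{proposition}

\begin{proof}
We construct bounded continuous functions $\phi_m$ on $[P_m]$, for
$m=n,\dots,1$, with nonzero integral over $[Q_m]$. We start with
$\phi_n(p)=f(ph_n)$ for a suitable $h_n\in H_n(\A)$. If $\int_{[Q_n]}f\ne0$, take
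$h_n=1$. If $\int_{[H_n]}f\ne0$, then $h_n$ is provided by Lemma \ref{globlemma}
with $V=W_n$, $e=e_n$ and $\Phi(\tau_xh)=f(h)$, for which $\Phi_0=f$ and
$\Phi_e=0$.

Suppose $\phi_m$ is given, with $m\ge2$. By \eqref{quot}, the average
$\Phi(g)=\int_{[N_m']}\phi_m(ug)\,du$ is a bounded continuous function on
$[W_{m-1}\rtimes H_{m-1}]$, and
$\int_{[H_{m-1}]}\Phi=\int_{[Q_m]}\phi_m\neq0$. Lemma \ref{globlemma} with
$e=e_{m-1}$ gives $\epsilon_m\in\{0,1\}$ and $h_{m-1}\in H_{m-1}(\A)$ such that
$$\phi_{m-1}(p)=\int_{[N_m]}\phi_m(uph_{m-1})\,\chi_m(u)^{-\epsilon_m}\,du,
\qquad p\in P_{m-1}(\A),$$
has nonzero integral over $[Q_{m-1}]$. This function is bounded and continuous,
and it is left $P_{m-1}(k)$-invariant by \eqref{fix}.

Since $Q_1=N_1$, the nonzero number $\int_{[Q_1]}\phi_1$ is the integral in the
statement, with $g=h_1h_2\cdots h_n$.
\end{proof}

\begin{theorem}\label{global}
For every cusp form $f$ on $\U_{2n}(\A)$,
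$$\int_{[\Sp_{2n}]}f(h)\,dh=0\qquad\text{and}\qquad\int_{[Q_n]}f(q)\,dq=0 .$$
The same is true of any bounded continuous function on $[\U_{2n}]$ whose constant
term along the Siegel parabolic is zero.
\end{theorem}

\begin{proof}
In the integral of Proposition \ref{globprop}, integrate first over $[R]$. By
\eqref{triv} this produces the constant term of $f$ along $R$. So that integral
is zero for all $\epsilon$ and $g$.
\end{proof}

\section{Application to tempered representations}

Let $F$ again be a non-archimedean local field. For $t\in F^\times$, define
$a_t\in H_n$ by $a_te_i=te_i$ and $a_tf_i=t^{-1}f_i$. These elements form the
split center of the Siegel Levi subgroup. The group $R$ is an $F$-vector space
of dimension $n^2$ on which $a_t$ acts by $t^2$, so the modulus character of
the Siegel parabolic satisfies $\delta^{1/2}(a_t)=|t|^{n^2}$.

We use the following case of Casselman's criterion [Wa, Proposition III.2.2].
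If $\pi$ is irreducible and tempered, and $a_t$ acts by a character $\eta(t)$ on
a nonzero quotient of the unnormalized Jacquet module $\pi_R$, then
$|\eta(t)|\le\delta^{1/2}(a_t)$ for $|t|\le1$.

\begin{theorem}
No irreducible tempered representation of $\U_{2n}(F)$ is distinguished by
$\Sp_{2n}(F)$.
\end{theorem}

\begin{proof}
Start the construction of Proposition \ref{locprop} from a nonzero
$H_n$-invariant form $\ell_n$, which is in particular fixed by $a_t$. For
$x\in W_{m-1}$ we have
$$a_t\,u_m(\omega x,0)\,a_t^{-1}=u_m(\omega\, ta_tx,0).$$
The map $x\mapsto ta_tx$ of $W_{m-1}$ preserves $\la x,e_{m-1}\ra$ and has
determinant $t^{2m-2}$. Make this substitution in \eqref{step}. It shows that if
$\ell_m$ transforms by $|t|^c$ under $a_t$, then $\ell_m'$ transforms by
$|t|^{c+2m-2}$. So the nonzero form $\ell_1$ on $\pi_R$ transforms by $|t|^c$,
with
$$c=\sum_{m=2}^n(2m-2)\epsilon_m\le n^2-n .$$
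For a tempered representation, the criterion would require $c\ge n^2$.
\end{proof}

\begin{thebibliography}{MO2}

\bibitem[AGR]{AGR} A. Ash, D. Ginzburg and S. Rallis, \emph{Vanishing periods of
cusp forms over modular symbols}, Math. Ann. 296 (1993), 709--723.

\bibitem[DP]{DP} S. Dijols and D. Prasad, \emph{Symplectic models for unitary
groups}, Trans. Amer. Math. Soc. 372 (2019), 1833--1866; arXiv:1611.01621.

\bibitem[HR]{HR} M. Heumos and S. Rallis, \emph{Symplectic-Whittaker models for
$\GL_n$}, Pacific J. Math. 146 (1990), 247--279.

\bibitem[JR]{JR} H. Jacquet and S. Rallis, \emph{Symplectic periods}, J. Reine
Angew. Math. 423 (1992), 175--197.

\bibitem[LM]{LM} E. Lapid and Z. Mao, \emph{A conjecture on Whittaker--Fourier
coefficients of cusp forms}, J. Number Theory 146 (2015), 448--505.

\bibitem[LL]{LL} Z. Li and D. Liu, \emph{Relative trace formulas for symplectic
periods}, arXiv:2612.26740.

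\bibitem[MO1]{MO1} A. Mitra and O. Offen, \emph{Vanishing of local symplectic
periods for cuspidal representations of the unitary group}, C. R. Math. 355
(2017), 15--19.

\bibitem[MO2]{MO2} A. Mitra and O. Offen, \emph{On $\Sp$-distinguished
representations of the quasi-split unitary groups}, arXiv:1806.04825.

\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition
and Eisenstein series}, Cambridge Tracts in Math. 113, 1995.

\bibitem[Mu]{Mu} S. Mukherjee, \emph{Plancherel decompositions and distinctions
for $\Sp_{2n}\bs\GL_{2n+1}$ and $P(\Sp_{2n})\bs\GL_{2n}$}, arXiv:2610.23737.

\bibitem[SV]{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic
analysis on spherical varieties}, Ast\'erisque 396 (2017).

\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les
groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003),
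235--333.

\bibitem[WX]{WX} K. Wang and Y. Xin, \emph{On the $\Sp_{2n}$-distinguished
automorphic spectrum of $\U_{2n}$}, arXiv:2412.05518.

\bibitem[We]{We} A. Weil, \emph{Adeles and algebraic groups}, Progress in Math.
23, Birkh\"auser, 1982.

\end{thebibliography}

\end{document}
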